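# Optimal Finite-time Maxwell's Demons without Nonconservative Forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known protocols that optimize the entropy productions of Langevin subsystems rely on time-dependent nonconservative forces. We prove that a time-dependent potential alone approaches the same optima, and indeed the whole tradeoff front, with the duration and the initial and final distributions unchanged. This holds for any number of subsystems in any dimension, assuming only finite variance and Fisher information. We also determine the price: if the root-mean-square force is limited to $F$, the excess of a weighted entropy production is of order $F^{-2}$, and this order is sharp. In particular, potentials realize optimal measurement and feedback up to an error $O(F^{-2})$.

---

*Introduction.—* Maxwell's demon converts information into work, and its quasi-static costs are fixed by the second law of information thermodynamics [1]. In finite time, optimal transport gives the least total entropy production (EP) of an overdamped system, which a potential attains [2]. It also bounds the EP of a subsystem [3–5]. Kamijima, Takatsu, Funo, and Sagawa [6] found the optimal partial EPs of two one-dimensional subsystems, and thereby the optimal finite-time demon. Their protocol needs a time-dependent nonconservative force, which they identified as an obstacle to experiments. The difficulty is reciprocity: a potential that lets the memory push the engine also lets the engine push the memory.

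The cost of giving up nonconservative forces has been studied in other settings. Time-dependent potentials can mimic nonequilibrium steady states [7]. For jump processes with fixed symmetric rate factors, conservative driving is suboptimal [8], but by at most a factor $4/3$ [9]. For Langevin subsystems, the conservative part of the information flow obeys a speed limit [5]. To our knowledge, the partial EPs that a potential can actually achieve have not been determined.

In this Letter, we determine them. Restricting to potentials leaves the infima of Ref. [6] unchanged, and the excess decays as the inverse of the mean-square force. The protocol splits the distribution into small cells separated by barriers and drives each cell with a nearly uniform force. We then apply the result to measurement and feedback.

*Setup.—* Consider $N$ overdamped subsystems of arbitrary dimensions, with joint coordinate $r=(r_1,\dots,r_N)\in\mathbb R^d$. For $N=2$ we write $r=(x,y)$ and call the subsystems $X$ and $Y$. At mobility $\mu$ and temperature $T$, a force $f(r,t)$ generates

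$$\partial_tp=-\nabla\cdot(pv),\qquad v=\mu(f-T\nabla\ln p).\tag{1}$$

The partial EPs are

$$\sigma_i=\frac1{\mu T}\int_0^\tau\langle|v_i|^2\rangle_t\,dt,\tag{2}$$

where $\langle\cdot\rangle_t$ is the average over $p_t=p(\cdot,t)$. We fix $\tau$, $p_0=p^o$, and $p_\tau=p^f$.

A *protocol* is a weakly continuous distributional solution of Eq. (1) with these endpoints and finite EP. For almost every $t$, we require $p>0$ and smoothness of $p$ and $f$ in $r$. Jumps of $f$ in time are allowed. The protocol is *conservative* if $f=-\nabla V(r,t)$. We measure its strength by the dimensionless force budget

$$K=\frac\mu T\int_0^\tau\langle|f|^2\rangle_t\,dt=\frac{\mu\tau F^2}{T}.\tag{3}$$

Let $J(p)=4\int|\nabla\sqrt p|^2dr$ be the Fisher information. Our only standing assumption is

$$\Lambda:=L\sqrt{J(p^o)+J(p^f)}<\infty,\qquad L^2:=\langle|r|^2\rangle_0+\langle|r|^2\rangle_\tau.\tag{4}$$

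The Cramér–Rao inequality gives $\Lambda\ge1$.

For weights $w_i>0$, let $\sigma_w=\sum_iw_i\sigma_i$. Every protocol obeys $\sigma_w\ge\sigma_w^*$, where [6]

$$\sigma_w^*=\frac1{\mu T\tau}\min\mathbb E\sum_iw_i|b_i-a_i|^2.\tag{5}$$

The minimum runs over couplings of $a\sim p^o$ and $b\sim p^f$. It is attained by a unique map $b=\mathcal T^w(a)$.

The main results of Ref. [6] are the least $\sigma_Y$, and the least $\sigma_X$ compatible with it:

$$\sigma_Y^*=\frac{\mathcal W(p_Y^o,p_Y^f)^2}{\mu T\tau},\qquad
\sigma_{X|Y}^*=\int\frac{dy\,p_Y^o(y)}{\mu T\tau}\,\mathcal W\big(p^o_{X|Y}(\cdot|y),p^f_{X|Y}(\cdot|\mathcal T_Y^*(y))\big)^2.\tag{6}$$

Here $\mathcal W$ is the $L^2$-Wasserstein distance and $\mathcal T_Y^*$ is the optimal map between the $Y$ marginals.

*Main results.—* Let $\sigma_w^{\rm c}(K)$ be the infimum of $\sigma_w$ over conservative protocols with budget at most $K$. All proofs are in the Supplemental Material.

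Our first main result is that, for all sufficiently large $K$,

$$\boxed{\ \sigma_w^{\rm c}(K)\le\sigma_w^*+\frac{C\Lambda^2}{K}\ }\tag{7}$$

where $C$ depends only on $d$ and $w$. No regularity of $\mathcal T^w$ is assumed.

Our second main result is that this rate is optimal. Call $w$ *coupled* if $\partial\mathcal T_i^w/\partial r_j\ne0$ with positive $p^o$-probability for some $i,j$ with $w_i\ne w_j$. This Jacobian exists almost surely. For every coupled $w$,

$$\boxed{\ \liminf_{K\to\infty}K\,[\sigma_w^{\rm c}(K)-\sigma_w^*]>0\ }\tag{8}$$

so the excess is exactly of order $1/K\propto F^{-2}$.

To interpret the condition, take $N=2$ and smooth positive densities, for which $\mathcal T^w$ is a smooth diffeomorphism [10]. If $w_X\ne w_Y$ is not coupled, then $\mathcal T^w=(\mathcal T_X(x),\mathcal T_Y(y))$. Each factor is the gradient of a convex function, so both partial EPs are minimized at once. The mutual information is also unchanged. Hence, *whenever there is a tradeoff, or the mutual information changes, Eq. (8) holds for all $w_X\ne w_Y$.*

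Our third main result describes all achievable EPs. Let $\mathcal R$ be the set of vectors $(\sigma_1,\dots,\sigma_N)$ of all protocols. Let $\mathcal R_{\rm c}$ be that of conservative protocols with finite budget. Define the closed convex set

$$\mathcal C=\{s\in\mathbb R^N:\ \text{some coupling has }\mathbb E|b_i-a_i|^2\le\mu T\tau\,s_i\text{ for all }i\}.$$

Then

$$\operatorname{int}\mathcal C\subset\mathcal R_{\rm c}\subset\mathcal R\subset\mathcal C.\tag{9}$$

Every point strictly above the Pareto front is therefore realized exactly by a potential. Up to boundary points, Eq. (9) also proves the convexity of $\mathcal R$, which Ref. [6] assumed.

Our fourth main result concerns the endpoint (6). Suppose that $Y$ is one-dimensional or that $p_Y^o=p_Y^f$. For all sufficiently large $K$, a single conservative protocol with budget at most $K$ satisfies

$$\sigma_Y\le\sigma_Y^*+\frac{C\Lambda^2}K,\qquad\sigma_X\le\sigma_{X|Y}^*+\frac{C\Lambda^2}K,\tag{10}$$

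where $C$ depends only on $d$.

The mechanism is as follows. The optimal velocity field has vorticity, so it is not a gradient. A field that is constant on each of several separated cells is a gradient, because its potential can be interpolated across the empty gaps. Cells of size $\epsilon$ cost an EP of order $\epsilon^2$, while keeping them apart takes a budget of order $\epsilon^{-2}$.

*Gaussian case.—* For Gaussian endpoints and one-dimensional $X$ and $Y$, the lower bound is explicit. The map $\mathcal T^w$ is affine, with matrix $G_w$. Every conservative protocol with finite budget, Gaussian or not, obeys

$$(\sigma_w-\sigma_w^*)(K+2\Delta S)\ge\min(w_X,w_Y)\,\Omega_w^2,\qquad\Omega_w=\Big(1-\frac{w_X}{w_Y}\Big)(\ln G_w)_{XY}.\tag{11}$$

Here $\Delta S$ is the change of the joint Shannon entropy, and $\Omega_w$ is the time-integrated vorticity of the optimal flow.

We have $\Omega_w\ne0$ when $w_X\ne w_Y$ and the correlation coefficients $\rho_o,\rho_f$ differ. In that case, conservative protocols that keep the state Gaussian stay a finite distance above $\sigma_w^*$. Anharmonic potentials are thus necessary even between Gaussian states.

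*Application to Maxwell's demons.—* Let $X$ be the engine and $Y$ the memory. Feedback has $p_Y^o=p_Y^f$ and consumes mutual information, $\Delta I<0$. With $\mathcal F_X=E-TS_X$, where $E$ is the mean energy and $S_X$ the entropy of $X$, the extracted work is

$$W_{\rm ext}=-\Delta\mathcal F_X-T\Delta I-T(\sigma_X+\sigma_Y).$$

By Eq. (10), a potential achieves

$$\frac{W_{\rm ext}+\Delta\mathcal F_X}T\ge-\Delta I-\sigma_{X|Y}^*-\frac{2C\Lambda^2}K,\qquad\sigma_Y\le\frac{C\Lambda^2}K.\tag{12}$$

Reference [6] defined the threshold time $\tau_{\rm demon}$ by $\sigma_{X|Y}^*=-\Delta I$. Equation (12) shows that a conservative demon operates at every $\tau>\tau_{\rm demon}$, with arbitrarily small dissipation in its memory. Exchanging $X$ and $Y$ in Eq. (10) gives optimal measurement. The Gaussian and double-well models of Ref. [6] both satisfy Eq. (4).

*Gaussian model of Maxwell's demon.—* A finite force never reproduces the ideal Gaussian demon exactly. Let $\delta(K)$ be the infimum of $\max(\sigma_Y-\sigma_Y^*,\ \sigma_X-\sigma^*_{X|Y})$ over conservative protocols with budget at most $K$. For Gaussian endpoints with $\rho_o\ne\rho_f$ and large $K$,

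$$c\,K^{-2}\le\delta(K)\le C\Lambda^2K^{-1},\tag{13}$$

with $c>0$ independent of $K$.

*Conclusion and perspectives.—* Nonconservative forces do not lower the infimum of the partial EPs. They reduce the force needed to approach it, and Eqs. (7) and (8) fix the order of the cost of doing without them.

Three questions remain open. First, we have not found the optimal coefficient of $1/K$. Second, at the endpoint (6), where one weight vanishes, Eq. (13) does not fix the exponent. Third, like Refs. [2,6], we assume full control of the potential. Limits on its spatial resolution or on the peak force may lead to different laws.

---

# Supplemental Material

## S1. Conventions and quoted results

We choose units with $\mu=T=\tau=1$, which leaves $\sigma_i$, $K$, and $\Lambda$ unchanged. Write $\|g\|^2=\int_0^1\langle|g|^2\rangle_t\,dt$. Then

$$\sigma_i=\|v_i\|^2,\qquad K=\|v+\nabla\ln p\|^2,\qquad\mathcal J:=\int_0^1J(p_t)\,dt=\|\nabla\ln p\|^2.$$

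A protocol is conservative exactly when $v=\nabla\varphi$, and then $V=-\varphi-\ln p$. Constants $C$ depend only on $d$ and $w$. We use four standard facts.

**(a)** Let $p$ be a density and $q$ a probability measure, both with finite second moments. Their optimal coupling is unique and is given by a map $\nabla\phi$ with $\phi$ convex. This map is differentiable $p$-almost everywhere. The images $p_t^*$ of $p$ under $(1-t)\,\mathrm{id}+t\nabla\phi$ form the unique Wasserstein geodesic, and they are densities for $t<1$ [11].

**(b)** A weakly continuous solution of the continuity equation with $\|v\|<\infty$ gives the time marginals of a random path with $\dot R_t=v(R_t,t)$ [12, Thm. 8.2.1]. In particular, $\mathcal W(p_s,p_t)^2\le(t-s)\int_s^t\langle|v|^2\rangle$.

**(c)** If also $\mathcal J<\infty$, the entropy $S(p_t)$ is absolutely continuous, with $\dot S=-\langle v\cdot\nabla\ln p\rangle$ [12, Secs. 10.1.2 and 10.4].

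**(d)** The functional $J$ is convex and does not increase under convolution.

## S2. The conservative protocol

### A. From separated paths to a potential

The projection used below is the standard one onto the Wasserstein tangent space [12, Sec. 8.4]. It lowers the total EP but can raise a partial EP. The lemma controls this effect, building on the familiar fact that every vector field on a finite set extends to a gradient.

**Lemma 1.** Let $R_t$ be a random absolutely continuous path with $R_0\sim p^o$ and $R_1\sim p^f$. Let $z$ be a countably valued label and $U=U(z)$ a square-integrable vector. Suppose that:

1. For each $0<t<1$, the conditional laws of $R_t$ given $z$ are carried by sets whose mutual distances have a positive lower bound.
2. $\int_0^1\mathbb E|\dot R_t-U|^2dt\le\beta^2$, with $\beta>0$.

Then there is a conservative protocol with

$$\sigma_i\le\int_0^1\mathbb E|\dot R_{t,i}|^2dt+13\beta^2\quad\text{for all }i,\qquad\mathcal J\le\int_0^1J(R_t)\,dt.$$

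*Proof.* Set $R_t^\eta=R_t+\eta\,t(1-t)\Xi$, with $\Xi$ an independent standard Gaussian vector. For $0<t<1$, its density $p$ is positive, continuous, and smooth in $r$. Fact (d) gives the bound on $\mathcal J$. The field $\bar v(r,t)=\mathbb E[\dot R_t^\eta|R_t^\eta=r]$ solves the continuity equation and is smooth in $r$ for almost every $t$.

Let $v$ be the orthogonal projection of $\bar v$, in $L^2(p\,dr\,dt)$, onto the closure of the spatial gradients of test functions. For almost every $t$, we have $\nabla\cdot[p(\bar v-v)]=0$, and $v$ is an $L^2(p_t)$ limit of gradients. Thus $v$ is also the projection at fixed time, and $v=\nabla\varphi$ with

$$\nabla\cdot(p\nabla\varphi)=\nabla\cdot(p\bar v).$$

Elliptic regularity makes $\varphi$ smooth in $r$. This defines a conservative protocol.

Let $\Pi$ be the identity or the projection $\Pi_i$ onto subsystem $i$. We claim that, for each $0<t<1$,

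$$D_\eta(t):=\inf_{\chi\in C_c^\infty}\mathbb E|\Pi U-\nabla\chi(R_t^\eta)|^2\longrightarrow0\qquad(\eta\to0).$$

By hypothesis 1, there are smooth functions $\theta_z$ equal to one near the $z$th set and zero near the others. Take finite sets $Z_n$ exhausting the labels and a cutoff $\zeta$ equal to one near the origin. Put

$$\chi_n(r)=\zeta(r/n)\sum_{z\in Z_n}\theta_z(r)\,\Pi U(z)\cdot r.$$

Then $\nabla\chi_n(R_t)$ is bounded by $C|U|$ and tends to $\Pi U$ almost surely, hence in $L^2$. Each $\nabla\chi_n$ is Lipschitz, so letting first $\eta\to0$ and then $n\to\infty$ proves the claim. Since $D_\eta\le\mathbb E|U|^2$, we also have $\int D_\eta\,dt\to0$.

Let $h_\Pi(t)$ be the $L^2(p_t)$ distance from $\Pi\bar v$ to the gradients of test functions. Jensen's inequality gives

$$h_\Pi(t)\le(\mathbb E|\dot R_t^\eta-U|^2)^{1/2}+D_\eta(t)^{1/2},$$

so $\int h_\Pi^2\,dt\le4\beta^2$ for small $\eta$. Because $\bar v-v$ is orthogonal to gradients,

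$$\|\bar v-v\|\le2\beta,\qquad\Big|\int_0^1\langle\Pi_i\bar v\cdot(\bar v-v)\rangle_t\,dt\Big|\le4\beta^2.$$

Expanding the square yields $\|v_i\|^2\le\|\bar v_i\|^2+12\beta^2$. Finally, $\|\bar v_i\|^2\le\int\mathbb E|\dot R_{t,i}|^2dt+d\eta^2/3$, and we take $\eta$ small. ∎

### B. Matched partitions

A *matched partition* of mesh $\epsilon$ consists of closed convex cells $A_z,B_z$, indexed by a subset of $\epsilon\mathbb Z^d$, with three properties.

- **(P1)** $p^o(A_z)=p^f(B_z)=m_z>0$, and $\sum_zm_z=1$.
- **(P2)** For $z\ne z'$, there is a vector $n\ne0$, obtained from $z-z'$ by zeroing some or none of its coordinates, such that $n\cdot(a-a')\ge0$ on $A_z\times A_{z'}$ and $n\cdot(b-b')\ge0$ on $B_z\times B_{z'}$.
- **(P3)** Draw $z$ with probability $m_z$. Then draw $a$ and $b$ independently from $p^o$ and $p^f$ conditioned on $A_z$ and $B_z$. These satisfy $\mathbb E|a+b-2z|^2\le d\epsilon^2$.

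By (P2), cells overlap only within hyperplanes, so $a\sim p^o$ and $b\sim p^f$.

**Lemma 2.** Any two densities with finite second moments admit a matched partition of any mesh $\epsilon$ such that

$$\mathbb E|b-a|^2+\mathbb E|a+b-2z|^2\le\mathcal W(p^o,p^f)^2+d\epsilon^2.\tag{S1}$$

This bound and the one in (P3) remain true if $a$ and $b$ are dependent given $z$.

*Proof.* Let $(a^*,b^*)$ be an optimal pair. Round each coordinate of $(a^*+b^*)/2$ randomly and without bias to an adjacent multiple of $\epsilon$. Let $\nu$ be the law of the result. The rounding error has conditional mean zero and mean square at most $d\epsilon^2/4$. Hence

$$\mathcal W(p^o,\nu)^2,\ \mathcal W(p^f,\nu)^2\le\tfrac14\big[\mathcal W(p^o,p^f)^2+d\epsilon^2\big].$$

Let $\nabla\phi$ transport $p^o$ optimally to $\nu$. For each atom $z$ of $\nu$, set $A_z=\{a:z\in\partial\phi(a)\}$, which is closed and convex. Define $B_z$ likewise from $p^f$. Then (P1) holds, and monotonicity of subdifferentials gives (P2) with $n=z-z'$.

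The identity $|b-a|^2+|a+b-2z|^2=2|a-z|^2+2|b-z|^2$ gives Eq. (S1). Since $\mathbb E|b-a|^2\ge\mathcal W(p^o,p^f)^2$, property (P3) follows. ∎

Coupling two measures through a third is the device behind generalized geodesics [12, Sec. 9.2]. Here the third measure is a discretized midpoint.

### C. Opening the gaps

**Lemma 3.** Assume Eq. (4), and take a matched partition of mesh $\epsilon\le L$. There is a path satisfying the hypotheses of Lemma 1 with $\beta^2=C\Lambda\epsilon^2$ and

$$\int_0^1\mathbb E|\dot R_{t,i}|^2dt\le\mathbb E|b_i-a_i|^2+C\Lambda\epsilon^2,\qquad\int_0^1J(R_t)\,dt\le\frac{C\Lambda}{\epsilon^2}.$$

*Proof. Step 1: the cell boundaries.* Cut each $A_z$ by the cubes $c+[-\epsilon/2,\epsilon/2]^d$, with $c\in\epsilon\mathbb Z^d$. For each resulting piece $P$ of mass $m_P>0$, let $\kappa_P=\mathrm{TV}(p^o1_P/m_P)$. Here $\mathrm{TV}(q)=\int|\nabla q|$ is the total variation, including jumps. We show that

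$$\sum_Pm_P\kappa_P\le C\Lambda/\epsilon.\tag{S2}$$

Fix a Cartesian axis $j$. On almost every line parallel to it, $p^o$ is absolutely continuous and vanishes at infinity. Almost every such line also lies in none of the countably many separating hyperplanes. The pieces divide the line into intervals, outside which $p^o$ and $\partial_jp^o$ vanish almost everywhere.

If the line meets two cells, their vector $n$ in (P2) has $n_j\ne0$. The integer $k=(z_j+c_j)/\epsilon$ therefore increases strictly from one interval to any later one.

On an interval with label $k\ge0$, the supremum of $p^o$ is at most the integral of $|\partial_jp^o|$ over intervals with labels $\ge k$. For $k<0$, use labels $\le k$ instead. The sum of the suprema is thus at most $\int(1+|k|)|\partial_jp^o|$ along the line. Each interval contributes at most two jumps, so integrating over lines gives

$$\sum_P\int|\partial_j(p^o1_P)|\le\int(3+2|k|)\,|\partial_jp^o|\,dr\le\sqrt{J(p^o)}\,\big(3+2\sqrt{\mathbb Ek^2}\big).$$

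By (P3) and $\epsilon\le L$, we have $\mathbb Ek^2\le CL^2/\epsilon^2$. Summing over $j$ proves Eq. (S2).

*Step 2: inscribed balls.* Suppose that $P$ lies in a slab of width $h$. Translating its normalized density across the slab changes it by $2$ in $L^1$, so $2\le h\kappa_P$. By John's theorem [13], $P$ contains an ellipsoid whose concentric $d$-fold dilation contains $P$. Hence $P$ contains a ball with some center $o_P$ and radius $\ell_P=1/(d\kappa_P)$. Consequently,

$$t_P:=\ell_P/\epsilon\le\tfrac12,\qquad\mathbb E[1/t_P]\le C\Lambda.\tag{S3}$$

*Step 3: a smoothing inequality.* Let $\xi$ have density $\gamma^2$, where $\gamma$ is smooth and supported in the ball of radius $1/4$. Let $\gamma_s^2$ be the density of $s\xi$. For any density $q$, the convolution $\bar q=q*\gamma_s^2$ obeys

$$J(\bar q)\le C\,\mathrm{TV}(q)/s.\tag{S4}$$

Indeed, $\nabla\bar q(r)=2\int[q(r-r')-\bar q(r)]\,\gamma_s(r')\nabla\gamma_s(r')\,dr'$. The Cauchy–Schwarz inequality gives

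$$|\nabla\bar q(r)|^2\le8\,\bar q(r)\int|q(r-r')-\bar q(r)|\,|\nabla\gamma_s(r')|^2dr'.$$

Divide by $\bar q$ and integrate over $r$. For $|r'|\le s/4$ we have $\int|q(r-r')-\bar q(r)|\,dr\le s\,\mathrm{TV}(q)/2$. Together with $\int|\nabla\gamma_s|^2=C/s^2$, this proves Eq. (S4).

*Step 4: the path.* Draw $(z,a,b)$ as in (P3), and independent copies $\xi,\xi',\xi''$. Let $P$ be the piece containing $a$, and set

$$a_t=(1-g_t)\,a+g_t\,(o_P+\ell_P\xi'),\qquad g_t=\tfrac12\min\{1,(t/t_P)^{2/3}\}.$$

The exponent $2/3$ makes both $\dot g^2$ and $1/g$ integrable:

$$\int_0^1\dot g^2dt=\frac1{3t_P},\qquad\int_0^{t_P}\frac{dt}{g}=6t_P.$$

Define $b_t$ in the same way from the pieces of $B_z$, using $\xi''$ and the reversed time $1-t$. The path is

$$R_t=(1-t)^2a_t+2t(1-t)(z+\epsilon\xi)+t^2b_t.\tag{S5}$$

It satisfies $R_0=a$ and $R_1=b$. By convexity, $a_t\in A_z$ and $b_t\in B_z$. For realizations $R_t,R_t'$ with different labels, (P2) and $|n|\ge\epsilon$ give

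$$n\cdot(R_t-R_t')\ge2t(1-t)\big(|n|^2-\epsilon|n|/2\big)\ge t(1-t)\,\epsilon\,|n|.$$

This is hypothesis 1 of Lemma 1.

*Step 5: the velocity.* Write $R_t=(1-t)a+tb+\Delta_t$, where

$$\Delta_t=(1-t)^2(a_t-a)+t^2(b_t-b)+t(1-t)(2z+2\epsilon\xi-a-b).$$

We have $|a_t-a|\le\sqrt d\,\epsilon$ and $|\dot a_t|\le\sqrt d\,\epsilon\,|\dot g_t|$, and similarly for $b_t$. Equation (S3) and (P3) then give $\int\mathbb E|\dot\Delta_t|^2dt\le C\Lambda\epsilon^2$. Since $\Delta_0=\Delta_1=0$,

$$\int_0^1\mathbb E|\dot R_{t,i}|^2dt=\mathbb E|b_i-a_i|^2+\int_0^1\mathbb E|\dot\Delta_{t,i}|^2dt.$$

Take $U=\mathbb E[b-a|z]$. Conditional independence gives

$$\mathbb E|b-a-U|^2=\mathbb E\big|a+b-\mathbb E[a+b|z]\big|^2\le\mathbb E|a+b-2z|^2\le d\epsilon^2.$$

Hypothesis 2 therefore holds with $\beta^2=C\Lambda\epsilon^2$.

*Step 6: the Fisher information.* Let $t\le1/2$ and condition on $P$. Then $a_t$, $\xi$, and $b_t$ are independent. For $t\le t_P$, apply fact (d) and Eq. (S4) to the first term of Eq. (S5). For $t>t_P$, apply fact (d) to the second term. This gives

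$$J(R_t|P)\le\begin{cases}C/(g_t\ell_P^2),&t\le t_P,\\[2pt] C/(t\epsilon)^2,&t_P<t\le1/2.\end{cases}$$

Each range integrates to at most $C/(t_P\epsilon^2)$. Convexity of $J$ and Eq. (S3) yield $\int_0^{1/2}J(R_t)\,dt\le C\Lambda/\epsilon^2$. The interval $[1/2,1]$ is symmetric. ∎

## S3. Proofs of the main results

### A. Proof of Eq. (7)

Following Ref. [6], use the squeezed coordinates $D_wr$, where $D_w$ multiplies $r_i$ by $\sqrt{w_i}$. There $\sigma_w^*$ is a squared Wasserstein distance, and $L$ and $\Lambda$ change by factors bounded in terms of $w$.

Apply Lemmas 2 and 3 in these coordinates. Map the path back, and apply Lemma 1 in the original coordinates. For small $\epsilon$, the resulting conservative protocol has

$$\sigma_w\le\sigma_w^*+C\Lambda\epsilon^2,\qquad\mathcal J\le C\Lambda/\epsilon^2.$$

Its budget is at most $2\|v\|^2+2\mathcal J$, and $\|v\|$ stays bounded as $\epsilon\to0$. Choosing $\epsilon^2=4C\Lambda/K$ proves Eq. (7) for large $K$. ∎

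### B. Proof of Eq. (10)

We first choose a matched partition $(A^Y,B^Y)$ of the $Y$ marginals.

- If $p_Y^o=p_Y^f$, use the lattice cubes of positive mass at both ends. In (P2), keep one coordinate in which the labels differ.
- If $Y$ is one-dimensional, use Lemma 2. The cells are intervals with equal masses and the same order at both ends.

In either case, $\mathcal T_Y^*$ carries $A^Y_{z_Y}$ to $B^Y_{z_Y}$ up to null sets.

For each $z_Y$, let $q^o$ and $q^f$ be the distributions of $X$ conditioned on these two cells. Apply Lemma 2 to $q^o,q^f$. Take the products of the resulting $X$ cells with the $Y$ cells, and label them by $z=(z_X,z_Y)$.

Property (P1) holds by construction. For (P2), use the $Y$ partition if $z_Y\ne z_Y'$ and the $X$ partition otherwise. Property (P3) holds block by block, since the $Y$ estimate does not need independence. For the same reason,

$$\mathbb E|b_Y-a_Y|^2\le\sigma_Y^*+d\epsilon^2.$$

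The densities $q^o$ and $q^f$ are mixtures of $p^o_{X|Y}(\cdot|y)$ and $p^f_{X|Y}(\cdot|\mathcal T_Y^*(y))$ over the same distribution of $y$. Equation (S1) and joint convexity of $\mathcal W^2$ give

$$\mathbb E|b_X-a_X|^2\le\mathbb E_{z_Y}\mathcal W(q^o,q^f)^2+d\epsilon^2\le\sigma_{X|Y}^*+d\epsilon^2.$$

Apply Lemmas 3 and 1, and choose $\epsilon$ as in Sec. S3 A. ∎

### C. Proof of Eq. (8)

We work in squeezed coordinates. There $\sigma_w=\|v\|^2$, and a protocol is conservative when $D_w^{-2}v$ is a gradient. Put $e=\sigma_w-\sigma_w^*$.

*The excess controls the velocity.* Let $\nabla\phi$ be the optimal map, and define

$$\psi_0(a)=\phi(a)-\frac{|a|^2}2,\qquad\psi_t(r)=\inf_a\Big[\psi_0(a)+\frac{|r-a|^2}{2t}\Big].$$

Kantorovich duality gives $2\langle\psi_1\rangle_1-2\langle\psi_0\rangle_0=\sigma_w^*$.

For $0<t<1$, we have $t\psi_t=|r|^2/2-\phi_t^*$, where $\phi_t^*$ is the Legendre transform of the $(1-t)$-strongly convex function $\phi_t=t\phi+(1-t)|a|^2/2$. Hence $\psi$ is $C^1$, the field $u=\nabla\psi_t$ is Lipschitz in $r$, and

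$$\partial_t\psi=-\frac{|u|^2}2,\qquad-\frac1{1-t}\le\nabla u\le\frac1t.$$

The continuity equation gives $2\,d\langle\psi_t\rangle_t/dt=\langle|v|^2-|v-u|^2\rangle_t$ on $(0,1)$.

For $0\le s<t\le1$, we also have $\psi_t(r')\le\psi_s(r)+|r'-r|^2/[2(t-s)]$. With fact (b), this yields

$$2\langle\psi_t\rangle_t-2\langle\psi_s\rangle_s\le\int_s^t\langle|v|^2\rangle.$$

Use the differential identity on $[h,1-h]$ and this inequality on the two remaining intervals. Letting $h\to0$ gives

$$\|v-u\|^2\le e.\tag{S6}$$

*Convergence of the densities.* Suppose that Eq. (8) fails. The integral $\mathcal J$ is at most $C(K+\|v\|^2)$, so there are conservative protocols $(p^n,v^n)$ with $e_n\to0$ and $e_n\mathcal J_n\to0$. Fact (b) gives

$$\frac{\mathcal W(p^o,p_t^n)^2}t+\frac{\mathcal W(p_t^n,p^f)^2}{1-t}\le\mathcal W(p^o,p^f)^2+e_n.\tag{S7}$$

The second moments are therefore bounded, and every weak limit of $p_t^n$ is the time-$t$ point of a geodesic. By uniqueness, $p_t^n\to p_t^*$ weakly.

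Integration by parts gives $\langle u\cdot\nabla\ln p\rangle=-\langle\nabla\cdot u\rangle\le d/(1-t)$. For $t\le1/2$, fact (c) and Eq. (S6) then imply

$$-S(p_t^n)\le-S(p^o)+\sqrt{e_n\mathcal J_n}+d\ln2.$$

With the moment bound, this makes the densities $p_t^n$ uniformly integrable. They therefore converge to $p_t^*$ against every bounded measurable function.

*Vanishing of the vorticity.* Take Cartesian axes $j,l$ whose weights $w_{(j)},w_{(l)}$ differ. Set $H=D_w^{-2}(u-v^n)$. Since $D_w^{-2}v^n$ is a gradient,

$$\partial_jH_l-\partial_lH_j=\big(w_{(l)}^{-1}-w_{(j)}^{-1}\big)\,\partial_j\partial_l\psi_t=:\omega.$$

For $\zeta\in C_c^\infty(\mathbb R^d\times(0,1/2))$, integration by parts and Eq. (S6) give

$$\Big|\iint p^n\zeta\,\omega\Big|=\Big|\iint\big[H_j\,\partial_l(p^n\zeta)-H_l\,\partial_j(p^n\zeta)\big]\Big|\le C_\zeta\sqrt{e_n}\,\big(1+\sqrt{\mathcal J_n}\big)\to0.$$

The function $\zeta\omega$ is bounded, so $\iint p^*\zeta\,\omega=0$. Thus, for almost every $t<1/2$, the matrix $\nabla u$ commutes with $D_w$ almost surely under $p_t^*$.

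Fix such a $t$. Because $p_t^*$ is a density, we can differentiate $\nabla\phi_t^*(\nabla\phi_t(a))=a$ at $p^o$-almost every $a$:

$$\big[1-t\,\nabla u(\nabla\phi_t(a))\big]\,\big[(1-t)+t\,\nabla^2\phi(a)\big]=1.$$

Hence $\nabla^2\phi$ commutes with $D_w$. The Jacobian $D_w^{-1}(\nabla^2\phi)D_w$ of $\mathcal T^w$ then has no entries between subsystems of different weights. This contradicts the assumption that $w$ is coupled. ∎

### D. Derivation of Eq. (11)

The following step is analogous to the standard lower bound on a magnetic Laplacian by the field strength [14].

In the original coordinates, $u$ has the Jacobian $M_t=(G_w-1)[(1-t)+tG_w]^{-1}$, and $\int_0^1M_t\,dt=\ln G_w$. The matrix $D_w^2\ln G_w$ is symmetric, so

$$\int_0^1\big[(M_t)_{XY}-(M_t)_{YX}\big]dt=\Omega_w.$$

Since $v$ is curl-free, integration by parts gives

$$(M_t)_{XY}-(M_t)_{YX}=\big\langle(u-v)_Y\,\partial_x\ln p-(u-v)_X\,\partial_y\ln p\big\rangle_t.$$

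Integrating in time and using the Cauchy–Schwarz inequality with Eq. (S6), we obtain

$$\min(w_X,w_Y)\,\Omega_w^2\le e\,\mathcal J.\tag{S8}$$

Fact (c) gives $\mathcal J=K+2\Delta S-\|v\|^2$, which proves Eq. (11).

If $(\ln G_w)_{XY}=0$, then $G_w$ is diagonal and positive, so it preserves the correlation coefficient. Hence $\Omega_w\ne0$ when $\rho_o\ne\rho_f$ and $w_X\ne w_Y$.

Now suppose that a sequence of Gaussian conservative protocols has $e_n\to0$. By Eq. (S7), their covariances converge pointwise to the positive definite covariance of $p_t^*$. Fact (b) gives equicontinuity, so the convergence is uniform. Then $\mathcal J_n=\int\operatorname{tr}\Sigma_n(t)^{-1}dt$ is bounded, which contradicts Eq. (S8) if $\Omega_w\ne0$. ∎

### E. Derivation of Eq. (13)

The upper bound is Eq. (10). For the lower bound, take $w=(\alpha,1)$ with $0<\alpha<1$. Let $\Delta m$ be the change of the mean and $\Sigma^{o},\Sigma^f$ the covariances. The Gaussian Wasserstein formula [15] reads

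$$\begin{aligned}\sigma_w^*={}&\alpha\big(\Delta m_X^2+\Sigma^o_{XX}+\Sigma^f_{XX}\big)+\Delta m_Y^2+\Sigma^o_{YY}+\Sigma^f_{YY}\\
&-2\Big[\Sigma^o_{YY}\Sigma^f_{YY}+2\alpha\Big(\Sigma^o_{XY}\Sigma^f_{XY}+\sqrt{\det\Sigma^o\det\Sigma^f}\Big)+\alpha^2\Sigma^o_{XX}\Sigma^f_{XX}\Big]^{1/2}.\end{aligned}$$

Expanding and comparing with Eqs. (11) and (12) of Ref. [6] gives $\sigma_w^*=\sigma_Y^*+\alpha\,\sigma_{X|Y}^*+O(\alpha^2)$.

The matrices $G_w$ have positive diagonal entries and satisfy $G_w\Sigma^oG_w^{\rm T}=\Sigma^f$ and $(G_w)_{YX}=\alpha(G_w)_{XY}$. As $\alpha\to0$, they therefore converge to the unique upper triangular solution with positive diagonal. This limit is not diagonal, because $\rho_o\ne\rho_f$. Hence $\Omega_w$ has a nonzero limit.

For small $\alpha$ and large $K$, Eq. (11) now gives

$$2\delta(K)\ge c_1\alpha/K-c_2\alpha^2,$$

with constants $c_1,c_2>0$. Choosing $\alpha=c_1/(2c_2K)$ proves the lower bound. ∎

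## S4. Pareto front

We prove Eq. (9). The set of couplings is convex and weakly compact. Each cost $\mathbb E|b_i-a_i|^2$ is linear and continuous on it, because the marginals are fixed and have finite second moments. The cost vectors thus form a compact convex set $\mathcal C_0$, and $\mathcal C=\mathcal C_0+[0,\infty)^N$.

Fact (b) gives $\sigma_i=\mathbb E\int|\dot R_{t,i}|^2dt\ge\mathbb E|R_{1,i}-R_{0,i}|^2$. Hence $\mathcal R\subset\mathcal C$.

Let $s\in\operatorname{int}\mathcal C$. Some Pareto-minimal point of $\mathcal C_0$ lies strictly below $s$ in every component. By the Arrow–Barankin–Blackwell theorem [16], minimizers of strictly positive linear functionals are dense among the Pareto-minimal points of a compact convex set. So there are positive weights $w$ with a minimizer $s^w$ strictly below $s$. By fact (a), $s^w$ is the only minimizer of this functional on $\mathcal C$.

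Equation (7) supplies conservative protocols with finite budgets and $\sigma_w\to\sigma_w^*$. Their EP vectors are bounded and lie in $\mathcal C$, so they converge to $s^w$. One of them is therefore strictly below $s$.

Finally, translate subsystem $i$ of that protocol by $\lambda_i\,t(1-t)$ along a fixed direction. This adds a uniform velocity, so the protocol stays conservative, with a finite budget and the same endpoints. It changes only $\sigma_i$, by a quadratic polynomial in $\lambda_i$ that vanishes at zero and has a positive leading coefficient. Suitable values of $\lambda_i$ give $\sigma_i=s_i$ for all $i$. ∎

## References

[1] J. M. R. Parrondo, J. M. Horowitz, and T. Sagawa, Nat. Phys. **11**, 131 (2015).

[2] E. Aurell, C. Mejía-Monasterio, and P. Muratore-Ginanneschi, Phys. Rev. Lett. **106**, 250601 (2011); E. Aurell *et al.*, J. Stat. Phys. **147**, 487 (2012).

[3] M. Nakazato and S. Ito, Phys. Rev. Research **3**, 043093 (2021).

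[4] A. Taghvaei, O. Movilla Miangolarra, R. Fu, Y. Chen, and T. T. Georgiou, arXiv:2103.03986.

[5] S. Ito, Y. Maekawa, R. Nagayama, A. Dechant, and K. Yoshimura, arXiv:2512.22890.

[6] T. Kamijima, A. Takatsu, K. Funo, and T. Sagawa, *Optimal Finite-time Maxwell's Demons in Langevin Systems*, arXiv:2410.11603, including its Supplemental Material.

[7] O. Raz, Y. Subaşı, and C. Jarzynski, arXiv:1509.06323; D. M. Busiello, C. Jarzynski, and O. Raz, arXiv:1807.04104.

[8] B. Remlein and U. Seifert, Phys. Rev. E **103**, L050105 (2021).

[9] J. van der Meer and A. Dechant, arXiv:2602.18321.

[10] D. Cordero-Erausquin and A. Figalli, Discrete Contin. Dyn. Syst. **39**, 7101 (2019).

[11] C. Villani, *Topics in Optimal Transportation* (AMS, 2003); *Optimal Transport: Old and New* (Springer, 2009).

[12] L. Ambrosio, N. Gigli, and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. (Birkhäuser, 2008).

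[13] F. John, in *Studies and Essays Presented to R. Courant* (Interscience, 1948), p. 187.

[14] J. Avron, I. Herbst, and B. Simon, Duke Math. J. **45**, 847 (1978).

[15] C. R. Givens and R. M. Shortt, Michigan Math. J. **31**, 231 (1984).

[16] K. J. Arrow, E. W. Barankin, and D. Blackwell, in *Contributions to the Theory of Games II* (Princeton University Press, 1953), p. 87.
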